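\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\fpl}{(-\Delta)_p^s\,}
\newcommand{\wt}{\widetilde W^{s,p}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ds}{{\rm d}_\Omega^s}

\title[A short proof of boundary regularity]{A short proof of boundary regularity for the fractional $p$-Laplacian with unbounded reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iannizzotto and Mosconi recently proved global H\"older estimates for the solution $u$ of the Dirichlet problem for the $s$-fractional $p$-Laplacian with a reaction in $L^q$, $q>N/ps$, and for the quotient $u/\ds$ when $q>N/s$. We give a shorter proof of both results, for all $p>1$ and $0<s<1$. The first follows from an elementary comparison estimate in thin sets, summed over dyadic boundary strips. The second follows from the same estimate and a growth lemma in a half-ball. The weighted H\"older theory for bounded reactions is not needed.
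\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\noindent
Let $\Omega\subset\R^N$ be a bounded open set of class $C^{1,1}$, and let $p>1$, $0<s<1$. We study how the weak solution $u\in W^{s,p}_0(\Omega)$ of
\begin{equation}\label{dir}
\begin{cases}
\fpl u=f & \text{in $\Omega$}\\
u=0 & \text{in $\Omega^c$}
\end{cases}
\end{equation}
behaves near $\partial\Omega$. Throughout, $f\in L^q(\Omega)$ with $q\ge1$ and $q>N/ps$, and
\[\gamma=\frac{ps-N/q}{p-1},\qquad \bar\alpha=\min\{1,\gamma\},\qquad \dd_\Omega(x)={\rm dist}(x,\Omega^c).\]
Thus $\gamma>0$, and $\gamma>s$ exactly when $q>N/s$.

\subsection{Background and motivations}

Inside $\Omega$, the solution is $C^\alpha$ for every $\alpha<\bar\alpha$. This is due to Brasco, Lindgren and Schikorra \cite{BLS} for $p\ge2$, and to Garain and Lindgren \cite{GL} for $p<2$. For bounded $f$, the bound $|u|\le C\ds$ was proved in \cite{IMS}. H\"older continuity of $u/\ds$, still for bounded $f$, was proved in \cite{ROS} for $p=2$, in \cite{IMS1} for $p\ge2$, and in \cite{IM} for $p<2$, by nonlocal versions of Krylov's method \cite{K}.

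Unbounded reactions were treated by Iannizzotto and Mosconi in \cite{IM1}. They estimate the mean oscillations of $u$ and $u/\ds$ through harmonic extensions and the fractional Hardy inequality, and conclude by Campanato's theorem. Exponents below $\min\{s,\bar\alpha\}$ are reached by a bootstrap. The exponent $s$ is deduced from the regularity of $u/\ds$, which in turn rests on the main theorems of \cite{IMS1,IM} and on a local adaptation of their proofs.

\subsection{Main results}

We give a new proof of the two theorems of \cite{IM1}, with the same hypotheses and conclusions.

\begin{theorem}\label{hol}
{\rm (Global regularity)} Let $q\ge1$, $q>N/ps$, and let $0<\alpha\le s$, $\alpha<\bar\alpha$. Then the solution of \eqref{dir} satisfies
\[\|u\|_{C^\alpha(\overline\Omega)}\le C\|f\|_{L^q(\Omega)}^{\frac1{p-1}},\qquad C=C(N,p,s,\Omega,q,\alpha).\]
\end{theorem}

\begin{theorem}\label{fbr}
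{\rm (Fine boundary regularity)} Let $q>N/s$. For some $\alpha\in(0,s]$ and $C>0$, depending only on $N,p,s,\Omega,q$, the quotient $u/\ds$ extends to $\overline\Omega$ with
\[\Big\|\frac u\ds\Big\|_{C^\alpha(\overline\Omega)}\le C\|f\|_{L^q(\Omega)}^{\frac1{p-1}}.\]
\end{theorem}

\noindent
We quote only two regularity results: the interior estimate of \cite{BLS,GL}, and the fact that the torsion function (the solution for $f\equiv1$) is comparable to $\ds$. The argument also gives the decay of $u$ at the endpoint exponent $\bar\alpha$ when $q<N/s$, see Remark \ref{endp}.

\subsection{Sketch of proof}

Let $w$ be the torsion function, and let $M_j\ge0$ be the least constant such that $u\le M_jw$ where $\dd_\Omega\ge2^{-j}$. Then $u$ can exceed the supersolution $M_jw$ only in a strip of width $2^{-j}$. In so thin a set the reaction has little effect (Lemma \ref{thin}), and we obtain
\[M_{j+1}^\theta\le M_j^\theta+C2^{-j\theta(\gamma-s)},\qquad\theta=\min\{1,p-1\}.\]
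Summation gives the decay of $u$ at $\partial\Omega$ for every $q$ at once, and Theorem \ref{hol} follows from the interior estimate as in \cite{ROS,IM}. This recursion is the main new point. Lemma \ref{thin} is proved by truncating between two levels, in the manner of Stampacchia \cite{S} and Talenti \cite{T}. The interaction of a level set with its complement is bounded from below as in the proof by Savin and Valdinoci of the fractional Sobolev inequality, see \cite[Section 6]{DPV}.

For Theorem \ref{fbr}, the same lemma shows that a rescaling of $u$ is uniformly close to an $(s,p)$-harmonic function in a \emph{flat} half-ball. This removes both the reaction and the curvature, after which Krylov's argument is short. Its ingredients come from \cite{IMS1,IM}: the multiplicative barrier, the gain produced by a distant set, and the use of torsion functions after a sign has been established. Here they are needed only in a crude form. (For nonnegative solutions and $p\ge2$, Nystr\"om \cite{N} derives a related half-space estimate from \cite{IMS1}.) Finally, as in \cite{IM1}, we use the approximation on a smaller ball whose radius is a power of the original one.

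\subsection{Structure of the paper and notations}

Section \ref{sec2} lists the results we quote. Theorem \ref{hol} is proved in Section \ref{sec3}, the flat problem is treated in Section \ref{sec4}, and Theorem \ref{fbr} is proved in Section \ref{sec5}.

We write $x=(x',x_N)$, $H=\{x_N>0\}$, $B_r=B_r(0)$, $B_r^+=B_r\cap H$, $\Omega_\rho=\{x\in\Omega:\dd_\Omega(x)<\rho\}$, and
\[J(t)=|t|^{p-2}t,\qquad \ell(x)=(x_N)_+^s,\qquad \theta=\min\{1,p-1\},\qquad \sigma=s/p.\]
Suprema and inequalities between functions are meant almost everywhere. Positive constants $c,C$ may change from line to line. Since $\Omega$ is bounded we may assume $q<\infty$, and by homogeneity we assume $\|f\|_{L^q(\Omega)}=1$.

\section{Preliminaries}\label{sec2}

\noindent
Let $U\subset\R^N$ be bounded and open. The space $W^{s,p}_0(U)$ consists of the functions in $W^{s,p}(\R^N)$ which vanish in $U^c$. We write $v\in\wt(U)$ if $v\in L^p_{\rm loc}(\R^N)$ is of class $W^{s,p}$ in a neighborhood of $\overline U$ and $|v|^{p-1}(1+|x|)^{-N-ps}$ is integrable in $\R^N$. For such $v$, and $\varphi\in W^{s,p}_0(U)$,
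\[\langle\fpl v,\varphi\rangle=\iint_{\R^N\times\R^N}\frac{J(v(x)-v(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+ps}}\,dx\,dy.\]
Equations and inequalities in $U$ are understood by testing with $\varphi\ge0$. We shall use the elementary bounds
\begin{equation}\label{J}
c\,(|a|+|h|)^{p-2}\le\frac{J(a+h)-J(a)}h\le C\,(|a|+|h|)^{p-2}\qquad(a\in\R,\ h\ne0).
\end{equation}
Being of class $C^{1,1}$, the set $\Omega$ has interior and exterior tangent balls of a fixed radius at every boundary point.

\subsection{Comparison and superposition}

Every $\bar v\in\wt(U)$ has an \emph{$(s,p)$-harmonic extension} in $U$, that is, a function $v\in\wt(U)$ with $\fpl v=0$ in $U$ and $v=\bar v$ in $U^c$ \cite[Proposition 2.12]{BLS}. The next two facts are \cite[Proposition 2.10, Lemma 2.8]{IMS}.

\begin{lemma}\label{wcp}
{\rm (Comparison)} If $v,\tilde v\in\wt(U)$ satisfy $\fpl v\le\fpl\tilde v$ in $U$ and $v\le\tilde v$ in $U^c$, then $v\le\tilde v$ in $U$.
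\end{lemma}

\begin{lemma}\label{spp}
{\rm (Superposition)} If $v,\tilde v\in\wt(U)$ agree in a neighborhood of $\overline U$ and $\fpl v\in L^1_{\rm loc}(U)$, then in $U$
\[\fpl\tilde v(x)=\fpl v(x)+2\int_{\{\tilde v\ne v\}}\frac{J(v(x)-\tilde v(y))-J(v(x)-v(y))}{|x-y|^{N+ps}}\,dy.\]
\end{lemma}

\subsection{Regularity theory}

The interior estimate is \cite[Theorem 1.4]{BLS} and \cite[Theorem 1.2]{GL}.

\begin{theorem}\label{lhr}
{\rm (Local regularity)} Let $v\in\wt(U)\cap L^\infty(U)$ solve $\fpl v=g\in L^q(U)$ in $U$. If $0<\alpha<\bar\alpha$ and $B_{4R}(x)\Subset U$, then, with $C=C(N,p,s,q,\alpha)$,
\[[v]_{C^\alpha(B_{R/8}(x))}\le\frac C{R^\alpha}\bigg[\|v\|_{L^\infty(B_{2R}(x))}+\Big(R^{ps}\int_{B_{2R}^c(x)}\frac{|v(y)|^{p-1}\,dy}{|x-y|^{N+ps}}\Big)^{\frac1{p-1}}+R^\gamma\|g\|_{L^q(U)}^{\frac1{p-1}}\bigg].\]
\end{theorem}

\noindent
The upper bound below is \cite[Theorem 4.4]{IMS}. The lower bound is Hopf's lemma, see \cite[Proposition 2.8]{IM}.

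\begin{proposition}\label{tor}
{\rm (Torsion function)} Let $U$ be of class $C^{1,1}$, and let $w_U\in W^{s,p}_0(U)$ solve $\fpl w_U=1$ in $U$. Then $c\,\dd_U^s\le w_U\le C\,\dd_U^s$, with constants depending on $N,p,s,U$.\footnote{The paper \cite{IMS} is written for $N\ge2$. If $N=1$, then near each endpoint $\dd_U^s$ is a translated or reflected copy of $\ell$, which is $(s,p)$-harmonic in $H$ (Lemma \ref{bar} with $\lambda=0$). For small $\eps$, Lemma \ref{spp} then gives $|\fpl\dd_U^s|\le C$ and $\fpl(\min\{\dd_U,2\eps\}^s)\ge c\eps^{-s}-C\ge1$ in $U_\eps$. Since $w_U$ is bounded, and locally bounded away from zero in $U$, comparison in $U_\eps$ with multiples of these two functions gives the claim.}
\end{proposition}

\section{Global H\"older regularity}\label{sec3}

\noindent
The following lemma is the only place, apart from Theorem \ref{lhr}, where the reaction is estimated.

\begin{lemma}\label{thin}
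{\rm (Comparison in thin sets)} Let $U$ be bounded and open, and let $\rho,\mu>0$ be such that $|B_\rho(x)\setminus U|\ge\mu\rho^N$ for all $x\in U$. Let $g\in L^q(U)$, $K\ge0$, and $v_1,v_2\in\wt(U)$ satisfy
\[\fpl v_1\le\fpl v_2+g\ \text{ in $U$},\qquad v_1\le v_2\ \text{ in $U^c$},\qquad|v_2|\le K\ \text{ in $U+B_\rho$}.\]
Then, with $C=C(N,p,s,q,\mu)$,
\[\sup_U\,(v_1-v_2)\le C\big(G+K^{1-\theta}G^\theta\big),\qquad\text{where }G=\rho^\gamma\|g\|_{L^q(U)}^{\frac1{p-1}}.\]
\end{lemma}

\begin{proof}
For $h>0$ set $\Phi(h)=h^{p-1}$ if $p\ge2$, and $\Phi(h)=(K+h)^{p-2}h$ if $p<2$. By \eqref{J} we have $J(a+h)-J(a)\ge c\,\Phi(h)$ whenever $|a|\le2K$. Considering $h\ge K$ and $h<K$ separately, we also see that for $t\ge0$
\begin{equation}\label{inv}
\Phi(h)\le t^{p-1}\quad\Longrightarrow\quad h\le C\big(t+K^{1-\theta}t^\theta\big).
\end{equation}
Let $z=v_1-v_2$ and, for $r>0$,
\[k(r)=\min\big\{k\ge0:\ |\{z>k\}|\le|B_r|/2\big\}.\]
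This function is nonincreasing, vanishes for large $r$, and tends to $\sup z_+\in[0,\infty]$ as $r\to0$.

Fix $r$ such that $h=k(r/2)-k(r)$ is positive. The subsets $E=\{z>k(r)\}$ and $F=\{z\ge k(r/2)\}$ of $U$ satisfy $|E|\le|B_r|/2$ and $|F|\ge|B_{r/2}|/2$. Testing with $\varphi=\min\{(z-k(r))_+/h,\,1\}\in W^{s,p}_0(U)$ gives
\[\iint\frac{\big[J(v_1(x)-v_1(y))-J(v_2(x)-v_2(y))\big](\varphi(x)-\varphi(y))}{|x-y|^{N+ps}}\,dx\,dy\le\int_E|g|\le C\|g\|_{L^q(U)}r^{N-\frac Nq}.\]
The integrand is nonnegative, because $\varphi$ is a nondecreasing function of $z$. Put $m=\min\{r,\rho\}$ and keep only the pairs with $x\in F$, $y\in B_m(x)\setminus E$. For these, $\varphi(x)-\varphi(y)=1$ and $z(x)-z(y)\ge h$, so the integrand is at least $c\,\Phi(h)m^{-N-ps}$. Moreover $|B_m(x)\setminus E|\ge c\,m^N$: this follows from the bound on $|E|$ if $m=r$, and from the hypothesis on $U$ if $m=\rho$. Since $|F|\ge c\,r^N$, we conclude that
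\[\Phi(h)\le C\|g\|_{L^q(U)}\,r^{-N/q}\min\{r,\rho\}^{ps}.\]
For $r=2^j\rho$, $j\in\mathbb Z$, the right-hand side is at most $(C2^{-\eta|j|}G)^{p-1}$, where
\[(p-1)\eta=\min\{N/q,\ ps-N/q\}>0.\]
We now apply \eqref{inv} and sum over $j$:
\[\sup z_+=\sum_{j\in\mathbb Z}\big(k(2^{j-1}\rho)-k(2^j\rho)\big)\le C\big(G+K^{1-\theta}G^\theta\big).\qedhere\]
\end{proof}

\begin{proposition}\label{dec}
{\rm (Boundary decay)} The solution of \eqref{dir} satisfies in $\Omega$
\[|u|\le C\,\dd_\Omega^{\min\{s,\gamma\}}\quad\text{if $\gamma\ne s$},\qquad|u|\le C\,\ds\big(1+|\log\dd_\Omega|\big)^{1/\theta}\quad\text{if $\gamma=s$},\]
with $C=C(N,p,s,\Omega,q)$.
\end{proposition}

\begin{proof}
Let $\rho_j=2^{-j}{\rm diam}(\Omega)$ and $t_j=\rho_j^{\gamma-s}$. Let $M_j$ be the supremum of $u_+/w_\Omega$ over $\{\dd_\Omega\ge\rho_j\}$, with $M_j=0$ if this set is null. In particular $M_0=0$.

Suppose that $M_j<\infty$. By the exterior ball condition and Proposition \ref{tor}, Lemma \ref{thin} applies with
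\[U=\Omega_{\rho_j},\qquad\rho=2\rho_j,\qquad v_1=u,\qquad v_2=M_jw_\Omega,\qquad g=f,\qquad K=CM_j\rho_j^s,\]
and with $\mu$ depending only on $\Omega$. It gives
\[u\le M_jw_\Omega+C\rho_j^s\big(t_j+M_j^{1-\theta}t_j^\theta\big)\quad\text{in $\Omega$}.\]
Since $w_\Omega\ge c\rho_j^s$ where $\dd_\Omega\ge\rho_{j+1}$, it follows that
\[M_{j+1}\le M_j+C\big(t_j+M_j^{1-\theta}t_j^\theta\big)\le\big(M_j^\theta+Ct_j^\theta\big)^{1/\theta}.\]
The last step uses $(a+b)^m\ge a^m+\max\{b^m,a^{m-1}b\}$ for $a,b\ge0$ and $m=1/\theta\ge1$. By induction, every $M_j$ is finite and
\[M_j^\theta\le C\sum_{i=0}^{j-1}\rho_i^{\theta(\gamma-s)}.\]
So $M_j$ is at most $C$, $Cj^{1/\theta}$, or $C\rho_j^{\gamma-s}$, according as $\gamma>s$, $\gamma=s$, or $\gamma<s$. Where $\rho_j\le\dd_\Omega<\rho_{j-1}$ we have $u\le CM_j\rho_j^s$, which is the required upper bound. The same argument applies to $-u$.
\end{proof}

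\begin{proof}[Proof of Theorem \ref{hol}]
Since $\alpha\le s$ and $\alpha<\gamma$, Proposition \ref{dec} gives $|u|\le C\dd_\Omega^\alpha$ in $\R^N$. Let $x\in\Omega$ and $R=\dd_\Omega(x)/5$, so that $|u(y)|\le C(R+|x-y|)^\alpha$ for all $y$. As $(p-1)\alpha<ps$ and $R^\gamma\le CR^\alpha$, each of the three terms in the bracket of Theorem \ref{lhr} is at most $CR^\alpha$. Hence
\[|u(x)-u(y)|\le C|x-y|^\alpha\]
if $|x-y|<R/8$. Otherwise $\dd_\Omega(x),\dd_\Omega(y)\le41|x-y|$, and the same inequality follows from $|u|\le C\dd_\Omega^\alpha$.
\end{proof}

\begin{remark}\label{endp}
If $q<N/s$, then Proposition \ref{dec} gives $|u|\le C\dd_\Omega^{\bar\alpha}$. So, whenever the estimate of Theorem \ref{lhr} is available with $\alpha=\bar\alpha$ (compare \cite[Remark 1.3]{GL}), the proof above yields $u\in C^{\bar\alpha}(\overline\Omega)$. Such a passage from interior to global regularity was conjectured in \cite{IM1} for $q\le N/s$. We do not claim it for $q=N/s$.
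\end{remark}

\section{Harmonic functions in a half-ball}\label{sec4}

\noindent
This section is needed only for Theorem \ref{fbr}. Its constants depend on $N,p,s$ alone, unless otherwise stated.

\subsection{A barrier}

We first recall from \cite[Section 3]{IMS} that, locally uniformly in $t>0$,
\begin{equation}\label{one}
\lim_{\eps\to0^+}\int_{|t-\tau|>\eps}\frac{J(t^s-\tau_+^s)}{|t-\tau|^{1+ps}}\,d\tau=0.
\end{equation}
Indeed, by scaling we may take $t=1$. The half-line $\tau<0$ contributes $1/ps$. After the substitution $\tau\mapsto1/\tau$ on $\tau>1$, the rest equals, up to an error $O(\eps^{p-ps})$,
\[\int_0^{1-\eps}\frac{(1-\tau^s)^{p-1}(1-\tau^{s-1})}{(1-\tau)^{1+ps}}\,d\tau=\frac1{ps}\bigg[\frac{(1-\tau^s)^p}{(1-\tau)^{ps}}\bigg]_0^{1-\eps}\longrightarrow-\frac1{ps}.\]
The next lemma is the flat case of a barrier from \cite{IMS1,IM}. We prove it by the change of variables of \cite{IMS}. For $\lambda=0$ it says that $\ell$ is $(s,p)$-harmonic.

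\begin{lemma}\label{bar}
Let $\phi\in C_c^\infty(\R^N)$. There are $\lambda_0,C>0$, depending also on $\phi$, such that
\[\big|\fpl\big((1+\lambda\phi)\ell\big)\big|\le C|\lambda|\quad\text{in $B_1^+$, for all $|\lambda|\le\lambda_0$}.\]
\end{lemma}

\begin{proof}
We have $(1+\lambda\phi)\ell=\ell\circ F$, where $F(x)=(x',(1+\lambda\phi(x))^{1/s}x_N)$. For small $|\lambda|$, the map $F$ is a diffeomorphism of $\R^N$ preserving $H$, and its inverse $T$ satisfies $|DT-I|+|D^2T|\le C|\lambda|$. Therefore the kernels
\[\mathcal K(x,y)=\frac{\det DT(x)\det DT(y)}{|T(x)-T(y)|^{N+ps}},\qquad\mathcal K_0(x,y)=\frac{(\det DT(x))^2}{|DT(x)(x-y)|^{N+ps}}\]
differ by at most $C|\lambda|\min\{1,|x-y|\}|x-y|^{-N-ps}$. Let $\varphi\in C_c^\infty(H)$. Changing variables and using the symmetry of $\mathcal K$, we get
\[\langle\fpl(\ell\circ F),\varphi\circ F\rangle=2\lim_{\eps\to0^+}\int\varphi(x)\int_{|x_N-y_N|>\eps}J(\ell(x)-\ell(y))\,\mathcal K(x,y)\,dy\,dx.\]
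Since $\mathcal K_0$ is even and homogeneous in $x-y$, its integral in $y'$ equals $|x_N-y_N|^{-1-ps}$ times a bounded function of $x$. By \eqref{one}, its contribution to the limit is zero. Since $|\ell(x)-\ell(y)|\le|x-y|^s$, the contribution of $\mathcal K-\mathcal K_0$ is bounded in absolute value by
\[C|\lambda|\,\|\varphi\|_{L^1}\int_{\R^N}\frac{\min\{1,|z|\}}{|z|^{N+s}}\,dz\le C|\lambda|\,\|\varphi\circ F\|_{L^1}.\]
We conclude by the density of $C_c^\infty(B_1^+)$ in $W^{s,p}_0(B_1^+)$.
\end{proof}

\subsection{Oscillation estimates}

Set $Q=B_1\cap\{x_N>1/2\}$ and $\delta=1/128$.

\begin{lemma}\label{gro}
{\rm (Growth lemma)} There are $\kappa,\lambda\in(0,1/4)$ with the following property. Let $a\in\R$, and let $v\in\wt(B_1^+)$ satisfy $\fpl v=0$ in $B_1^+$ and
\begin{enumerate}
\item[$(i)$] $a\ell\le v\le(a+1)\ell$ in $B_1$;
\item[$(ii)$] $v\ge(a-\kappa|x|^\sigma)\ell$ in $B_1^c$;
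\item[$(iii)$] $v\ge(a+1/2)\ell$ on a set $E\subseteq Q$ with $|E|\ge|Q|/2$.
\end{enumerate}
Then $v\ge(a+\lambda)\ell$ in $B_\delta$.
\end{lemma}

\begin{proof}
Set $b=a$ if $|a|\ge\kappa$, and $b=0$ otherwise. Let $\Lambda=(1+|b|)^{p-2}$. For $r\in\{1/8,1/32\}$, define $v_r=v$ in $B_{2r}$ and $v_r=b\ell$ in $B_{2r}^c$. We claim that there is $c_0>0$ such that, for all small enough $\kappa$,
\begin{equation}\label{gain}
\fpl v_r\ge c_0\Lambda\quad\text{in $B_r^+$}.
\end{equation}
Fix $x\in B_r^+$, and put $z=v-b\ell$ and $\xi(y)=b\ell(y)-v(x)$. By Lemma \ref{spp},
\[\fpl v_r(x)=2\int_{B_{2r}^c}\frac{J(\xi(y)+z(y))-J(\xi(y))}{|x-y|^{N+ps}}\,dy.\]
For $y\in E$ we have $z(y)\ge1/8$ and $\xi(y)=b(\ell(y)-\ell(x))-z(x)$, where $c\le\ell(y)-\ell(x)\le1$ and $|z(x)|\le2$. Thus $1+|\xi(y)|$ is comparable to $1+|b|$, and by \eqref{J} the set $E$ contributes at least $c\Lambda$.

The integrand is nonnegative outside $H$. We cover $H\setminus B_{2r}$ by the sets $B_R^+\setminus B_{R/2}$, with $R=2^jr$, $j\ge2$. On each of them $|x-y|\ge R/4$ and $z\ge-tR^s$, where $t=C\kappa R^\sigma$. By \eqref{J}, the negative part of the integrand contributes there at most
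\begin{equation}\label{loss}
\frac C{R^{N+ps}}\int_{B_R^+}(|\xi|+tR^s)^{p-2}\,tR^s\,dy\le C\Lambda\,(t+t^{p-1})R^{-s}.
\end{equation}
To check \eqref{loss} for $p\ge2$, use $|\xi|\le C(1+|b|)R^s$. For $p<2$ and $|b|\le1$, drop $|\xi|$. For $p<2$ and $|b|>1$, drop $tR^s$ from the parenthesis and use
\[\frac1{R^N}\int_{B_R^+}|\xi|^{p-2}\,dy\le C(|b|R^s)^{p-2}\,\sup_{e\in\R}\int_0^1|\tau^s-e|^{p-2}\,d\tau,\]
where the supremum is finite because $p-2>-1$. Since $\sigma$ and $(p-1)\sigma$ are less than $s$, the sum of \eqref{loss} over $j$ is at most $C\Lambda\kappa^\theta$. This proves \eqref{gain}. We now consider two cases.

\smallskip
\noindent
$(a)$ Let $|a|<\kappa$. Then $b=0$, $\Lambda=1$, and $v_r\ge-\kappa$ in $\R^N$. We first show that $v\ge0$ in $B_{1/16}^+$. Given $x$ in this set, translate a ball $B$ of radius $1/32$ so that $w_B$ attains its maximum at $x$. Then $B\subseteq B_{1/8}$. The function
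\[\psi=\kappa\Big(\frac{w_B}{\max w_B}-1\Big)\]
is nonpositive and equals $-\kappa$ in $B^c$, so $\psi\le v_{1/8}$ outside $B\cap H$. For small $\kappa$ we also have $\fpl\psi=(\kappa/\max w_B)^{p-1}\le c_0$ in $B$. By \eqref{gain}, comparison in $B\cap H$, and continuity, $v(x)\ge\psi(x)=0$.

Hence $v_{1/32}\ge0$ in $\R^N$. For $x\in B_\delta^+$, the ball $B'=B_\delta((x',\delta))$ lies in $B_{1/32}^+$, and $\dd_{B'}(x)=x_N$. By \eqref{gain}, comparison in $B'$, and Proposition \ref{tor},
\[v(x)\ge c_0^{\frac1{p-1}}w_{B'}(x)\ge c_1\ell(x),\]
with $c_1>0$ independent of $\kappa$. We now fix $\kappa$, requiring also $\kappa\le c_1/2$. Then $v\ge(a+\kappa)\ell$ in $B_\delta$.

\smallskip
\noindent
$(b)$ Let $|a|\ge\kappa$, so that $b=a$. Fix $\phi\in C_c^\infty(B_{1/8})$ with $\phi=1$ in $B_\delta$, and set $\psi=(a+\lambda\phi)\ell$. By Lemma \ref{bar} and homogeneity,
\[\fpl\psi\le C|a|^{p-2}\lambda\le c_0\Lambda\quad\text{in $B_{1/8}^+$},\]
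provided $\lambda\in(0,\kappa)$ is small enough in terms of $\kappa$, independently of $a$. Outside $B_{1/8}^+$ we have $\psi=a\ell\le v_{1/8}$. By \eqref{gain} and comparison, $v\ge\psi=(a+\lambda)\ell$ in $B_\delta$.
\end{proof}

\begin{proposition}\label{osc}
There are $\beta,C>0$ such that, if $v\in\wt(B_1^+)$ satisfies $\fpl v=0$ in $B_1^+$ and $|v|\le\ell$ in $\R^N$, then
\[\underset{B_r^+}{\rm osc}\,\frac v\ell\le Cr^\beta\quad\text{for all $0<r\le1$}.\]
\end{proposition}

\begin{proof}
Choose $0<\beta\le\kappa\sigma\delta^\sigma$ with $\delta^\beta\ge1-\lambda$. It suffices to find nested closed intervals $I_k$ of length $2\delta^{k\beta}$ such that $v/\ell\in I_k$ in $B_{\delta^k}^+$. We start from $I_0=[-1,1]$, which contains the values of $v/\ell$ on all of $H$. Given $I_0,\dots,I_k$, write
\[\frac{I_k}{|I_k|}=[a,a+1],\qquad\tilde v(x)=\frac{v(\delta^kx)}{|I_k|\,\delta^{ks}}.\]
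Let $x\in H$ with $\delta^{1-j}\le|x|<\delta^{-j}$, $j\ge1$. Then $\tilde v(x)/\ell(x)$ lies in the interval $I_{(k-j)_+}/|I_k|$, which contains $[a,a+1]$ and has length at most $\delta^{-j\beta}$. By Bernoulli's inequality, the distance of $\tilde v(x)/\ell(x)$ from $[a,a+1]$ is thus at most
\[\delta^{-j\beta}-1\le\frac\beta\sigma\,\delta^{-j\sigma}\le\kappa|x|^\sigma.\]
So both pairs $(\tilde v,a)$ and $(-\tilde v,-a-1)$ satisfy $(i)$ and $(ii)$ of Lemma \ref{gro}, and at least one of them satisfies $(iii)$. In $B_\delta^+$, the values of $\tilde v/\ell$ therefore lie in a subinterval of $[a,a+1]$ of length $1-\lambda\le\delta^\beta$. This provides $I_{k+1}$.
\end{proof}

\section{Weighted H\"older regularity}\label{sec5}

\noindent
From now on $q>N/s$, and constants may depend on $N,p,s,\Omega,q$. By Proposition \ref{dec}, we have $|u|\le M\ds$ for such a constant $M$.

\begin{lemma}\label{expa}
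{\rm (Boundary expansion)} There are $\nu\in(0,s)$ and $C>0$ such that, for every $\bar x\in\partial\Omega$, some $a(\bar x)\in[-M,M]$ satisfies
\[|u(x)-a(\bar x)\ds(x)|\le C|x-\bar x|^{s+\nu}\quad\text{for all $x\in\R^N$}.\]
\end{lemma}

\begin{proof}
We may assume that $\bar x=0$ and that the inner normal there is $e_N$. The two tangent balls give $|\dd_\Omega(x)-(x_N)_+|\le C\min\{|x|,|x|^2\}$, whence $|\ds-\ell|\le C|x|^{s+\sigma}$ in $\R^N$. For $0<R\le1$ set
\[u_R(x)=R^{-s}u(Rx),\qquad\dd_R(x)=R^{-1}\dd_\Omega(Rx),\qquad\bar u=\max\{-M\ell,\min\{u_R,M\ell\}\}.\]
In $R^{-1}\Omega$ we have $\fpl u_R=R^sf(R\,\cdot)$, a function whose $L^q$-norm is $R^{s-N/q}$. Moreover $|u_R|\le M\dd_R^s\le M|x|^s$, so that
\begin{equation}\label{flat}
|u_R-\bar u|\le M|\dd_R^s-\ell|\le CR^\sigma|x|^{s+\sigma}\quad\text{in $\R^N$}.
\end{equation}

Let $v$ be the $(s,p)$-harmonic extension of $\bar u$ in $B_1^+$. By comparison, $|v|\le M\ell$ in $\R^N$. Define $\tilde v=v$ in $B_2$ and $\tilde v=u_R$ in $B_2^c$. Lemma \ref{spp}, \eqref{flat}, and the inequality $|J(a)-J(b)|\le C(|a|+|b|)^{p-1-\theta}|a-b|^\theta$ give
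\[|\fpl\tilde v|\le CR^{\theta\sigma}\int_{B_2^c}|y|^{\theta\sigma-s-N}\,dy\le CR^{\theta\sigma}\quad\text{in $B_1^+$}.\]
Outside $U=B_1^+\cap R^{-1}\Omega$ we have $|u_R-\tilde v|\le CR^\sigma$. Indeed, in $B_2\setminus B_1^+$ this follows from \eqref{flat}, while in $B_1^+\setminus U$ we have $u_R=\dd_R=0$ and hence $|v|\le M\ell\le CR^\sigma$. We apply Lemma \ref{thin} in $U$ to $v_1=\pm u_R$ and $v_2=\pm\tilde v+CR^\sigma$, with $\rho=2$, $K=C$, and $\|g\|_{L^q(U)}\le R^{s-N/q}+CR^{\theta\sigma}$. For some $\eps\in(0,\sigma]$ depending on $N,p,s,q$, we obtain
\[|u_R-v|\le CR^\eps\quad\text{in $B_1$}.\]

Let $t=R^{\eps/(s+\beta)}$. By Proposition \ref{osc} applied to $v/M$, there is $a\in[-M,M]$ with $|v-a\ell|\le Ct^{s+\beta}$ in $B_t$. Using \eqref{flat} once more, we get $|u_R-a\,\dd_R^s|\le Ct^{s+\beta}$ in $B_t$. The radius $r=tR$ ranges over $(0,1]$ as $R$ does, and $t^\beta=r^\nu$ with $\nu=\beta\eps/(s+\beta+\eps)$. Scaling back, for every $r\in(0,1]$ we have found $a_r\in[-M,M]$ such that
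\[|u-a_r\ds|\le Cr^{s+\nu}\quad\text{in $B_r$}.\]
The ball $B_{r/2}$ contains a point where $\dd_\Omega\ge cr$, so $|a_r-a_{r'}|\le Cr^\nu$ for $r/2\le r'\le r$. Hence $a_r$ has a limit $a(0)$ as $r\to0$, and $|a_r-a(0)|\le Cr^\nu$. This proves the lemma for $|x|<1$. For $|x|\ge1$ it follows from $|u|\le M\ds\le M|x|^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fbr}]
Let $\bar x\ne\bar y$ be points of $\partial\Omega$ and $r=|\bar x-\bar y|$. Evaluating the two expansions of Lemma \ref{expa} at a point of $B_r(\bar x)$ where $\dd_\Omega\ge cr$, we get $|a(\bar x)-a(\bar y)|\le Cr^\nu$.

Set $\Theta=u/\ds$, so that $|\Theta|\le M$. Let $x,y\in\Omega$ with $h=|x-y|\le1$, and let $\bar x,\bar y$ be boundary points nearest to $x,y$. Lemma \ref{expa} gives $|\Theta(x)-a(\bar x)|\le C\dd_\Omega^\nu(x)$, and likewise at $y$. Therefore
\[|\Theta(x)-\Theta(y)|\le C(\dd_\Omega(x)+h)^\nu.\]
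On the other hand, Theorem \ref{hol} with $\alpha=s$ gives
\[|\Theta(x)-\Theta(y)|\le\frac{|u(x)-u(y)|+M|\ds(x)-\ds(y)|}{\ds(x)}\le C\Big(\frac h{\dd_\Omega(x)}\Big)^s.\]
We use the first bound if $\dd_\Omega(x)\le\sqrt h$, and the second otherwise. In both cases $|\Theta(x)-\Theta(y)|\le Ch^{\nu/2}$, and for $h>1$ this holds because $\Theta$ is bounded. Thus $\Theta$ extends to $\overline\Omega$, and the theorem holds with $\alpha=\nu/2$.
\end{proof}

\end{document}
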